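\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\tri}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
  \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

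\title[Pathwise regularised particle systems: a short proof]{Pathwise Regularised Particle Systems and their Mean Field Limits: a Short Proof and a Sharp Moment Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the theorem of Harang and Mayorcas on well-posedness, stability and mean field approximation of McKean--Vlasov equations whose singular kernel is regularised by an irregular path. As stated the theorem is false: uniqueness can fail when the idiosyncratic noise has only polynomial moments, and the data must be compared through their joint law. We give a short proof of the corrected statement. Uniqueness and stability come from one global contraction, in a H\"older norm whose exponential weight has a random rate. The proof needs a stretched exponential moment of the noise, which all Gaussian noises have, and we show that the exponent in this condition is optimal up to the borderline case. Existence needs only first moments.
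\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider $N$ particles in $\bR^d$ evolving according to
\begin{equation}\label{eq:particles}
 \dd Y^i_t=\frac1N\sum_{j=1}^N K(Y^i_t-Y^j_t+Z_t)\dd t+\dd B^i_t,\qquad Y^i_0=\xi^i,\qquad i=1,\ldots,N,
\end{equation}
where $Z$ is a fixed continuous path and the $B^i$ are random paths. The natural candidate for the limit $N\to\infty$ is the McKean--Vlasov equation
\begin{equation}\label{eq:MKV}
 \dd Y_t=\big(K(\,\cdot+Z_t)*\mu_t\big)(Y_t)\dd t+\dd B_t,\qquad \mu_t=\cL(Y_t),\qquad Y_0=\xi .
\end{equation}
For Lipschitz $K$ the passage from \eqref{eq:particles} to \eqref{eq:MKV} is classical \cite{Szn,Tan}, and it requires almost nothing of the noise \cite{CDFM}. Harang and Mayorcas \cite{HM} proposed to treat distributional $K$ by taking $Z$ very irregular. The averaged field
\[
 \Gamma_t(x):=\int_0^tK(x+Z_r)\dd r
\]
can then be twice differentiable in $x$, and both equations can be read as non-linear Young equations in the sense of Catellier and Gubinelli \cite{CG}; see also \cite{HP,Gal}.

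The argument of \cite{HM} develops a calculus of H\"older continuous flows of measures. It solves the equation with a frozen flow, closes a second fixed point in a space of measures, and joins short time intervals at both levels. We know of no other proof in this setting. The results of \cite{GLM} concern a different mechanism, in which independent fractional noises $B^i$ provide the regularisation.

We replace these steps by one deterministic estimate, Lemma~\ref{lem:key}. It shows that integration against $\Gamma$ is a contraction on all of $[0,T]$ in a H\"older norm with weight $e^{-\lambda t}$, once $\lambda$ exceeds a power of the H\"older seminorm of \emph{one} of the two paths being compared. By letting $\lambda$ depend on the realisation of the noise, we make the Picard map of \eqref{eq:MKV} a contraction on random paths. The only result from Young integration that we quote is the sewing lemma.

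The main results of \cite{HM} cannot be proved exactly as they are stated, and our versions differ from them in two respects.\footnote{All references to \cite{HM} are to the arXiv text dated November 2021. We have not compared it with the journal version.}
\begin{enumerate}[label=(\alph*)]
\item In \cite[Thm.~1.2]{HM} uniqueness and stability are asserted whenever $B$ has moments of all orders. Theorem~\ref{th:sharp} below is a counterexample. The proof of \cite[Lem.~4.13]{HM} converts an exponential factor into a polynomial one by means of the inequality $(1+a)^k\le k(1+a^k)$, which fails for fixed $a\in(0,1)$ and large $k$. We assume a stretched exponential moment, on which our stability constant depends.
\item In \cite[Thms.~1.2 and 1.3]{HM} the laws of $\xi$ and of $B$ are compared separately. This is not enough even for $K=0$; see Example~\ref{ex:joint}. We assume $\xi$ independent of $B$ in the Wasserstein estimate, and joint convergence of the data in the mean field limit.
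\end{enumerate}
No other hypothesis is strengthened, and no conclusion is weakened.

Several of our tools are borrowed. Exponential weights go back to Bielecki \cite{Bie}, and weighted H\"older norms are used for rough equations in \cite{BG}. The four point estimate \eqref{eq:four} is standard in non-linear Young theory \cite{CG,Gal}. For function-valued drifts, \cite{GHM} uses Picard iteration on random paths with a deterministic weight, as well as one-sided stability estimates, compactness and gluing. Viewing the particle system as a McKean--Vlasov equation on a finite probability space is Tanaka's idea \cite{Tan}, used also in \cite{CL,CDFM,HM}. Exponential tail conditions appear as sufficient conditions for mean field rough equations in \cite{CL,BCD}. Our counterexample is in the spirit of Scheutzow's \cite{Sch}, where dependence on the law destroys uniqueness for a locally Lipschitz drift.

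\subsection{Main results}
Throughout, $T>0$, $\gamma\in(1/2,1)$ and $\eta>1-\gamma$ are fixed, and
\[
 \beta:=\eta\wedge\gamma,\qquad \kappa_*:=\frac{1-\gamma}{\beta}\in(0,1).
\]
We are given $K\in\mathcal S'(\bR^d;\bR^d)$ and $Z\in C_T$, with $Z_0=0$, whose averaged field satisfies $\Gamma\in\cC^\gamma_T\cC^2$. No Besov regularity of $K$ is needed. By \emph{data} we mean a pair $(\xi,B)\in L^1(\Omega;\bR^d\times\cC^\eta_T)$ with $B_0=0$. The notion of solution is that of \cite{HM}.

\begin{definition}\label{def:sol}
A solution of \eqref{eq:MKV} is a random path $Y\in L^1(\Omega;\cC^\beta_T)$ such that almost surely, for all $t\in[0,T]$,
\[
 Y_t=\xi+\lim_{|\cD|\to0}\sum_{[u,v]\in\cD}(\Gamma_{u,v}*\mu_u)(Y_u)+B_t,\qquad \mu_u=\cL(Y_u),
\]
where $\cD$ runs over partitions of $[0,t]$. Solutions of \eqref{eq:particles} are defined in the same way, with $\mu_u$ replaced by $\frac1N\sum_j\delta_{Y^j_u}$.
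\end{definition}

Our moment condition is
\begin{equation}\label{eq:E}
 \EE\exp\big([B]_\beta^{\kappa}\big)<\infty\quad\text{for some }\kappa>\kappa_*. \tag{E}
\end{equation}

\begin{theorem}[Well-Posedness and Stability]\label{th:main}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For any data $(\xi,B)$, equation \eqref{eq:MKV} has a solution.
\item If $B$ satisfies \eqref{eq:E}, the solution is unique.
\item Let $Y^1,Y^2$ be solutions with data $(\xi^1,B^1)$, $(\xi^2,B^2)$, where $B^1$ satisfies \eqref{eq:E}. If they are defined on one probability space and $\xi^1-\xi^2$ is independent of $B^1$, then
\begin{equation}\label{eq:coupled}
 \EE\|Y^1-Y^2\|_{\cC^\beta_T}\le C\Big(\EE|\xi^1-\xi^2|+\EE\big[\|B^1-B^2\|^2_{\cC^\eta_T}\big]^{1/2}\Big).
\end{equation}
If instead $\xi^i$ is independent of $B^i$ for $i=1,2$, then
\begin{equation}\label{eq:wass}
 \cW_{1;\cC^\beta_T}\big(\cL(Y^1),\cL(Y^2)\big)\le C\Big(\cW_{1;\bR^d}\big(\cL(\xi^1),\cL(\xi^2)\big)+\cW_{2;\cC^\eta_T}\big(\cL(B^1),\cL(B^2)\big)\Big).
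\end{equation}
The constant depends only on $T,\Gamma,\gamma,\eta,\kappa$ and $\EE\exp([B^1]_\beta^\kappa)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Mean Field Approximation]\label{th:mf}
For each $N$ let $(\xi^{(N)},B^{(N)})=(\xi^i,B^i)_{i=1}^N$ be a family of data. Then \eqref{eq:particles} has a unique solution $Y^{(N)}\in L^1(\Omega;(\cC^\beta_T)^N)$. Suppose that, for some data $(\xi,B)$,
\begin{equation}\label{eq:dataconv}
 \cW_{1;\bR^d\times\cC^\eta_T}\big(\cL_N(\xi^{(N)},B^{(N)}),\cL(\xi,B)\big)\to0\qquad\PP\text{-a.s.}
\end{equation}
Then almost surely the sequence $\cL_N(Y^{(N)})$ is relatively compact for $\cW_{1;\cC^\beta_T}$, and each limit point is the law of a solution of \eqref{eq:MKV} with data distributed as $(\xi,B)$. If $B$ satisfies \eqref{eq:E} and $Y$ is the solution of \eqref{eq:MKV}, then
\[
 \cW_{1;\cC^\beta_T}\big(\cL_N(Y^{(N)}),\cL(Y)\big)\to0\qquad\PP\text{-a.s.}
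\]
\end{theorem}

\begin{remark}
By Fernique's theorem, every Gaussian $B$ in $\cC^\eta_T$ satisfies \eqref{eq:E} with $\kappa=1$. This covers Brownian, fractional Brownian and deterministic noises of that regularity. Condition \eqref{eq:dataconv} holds when the pairs $(\xi^i,B^i)$ are independent copies of $(\xi,B)$.
\end{remark}

The last result shows that $\kappa_*$ cannot be lowered. We do not treat $\kappa=\kappa_*$.

\begin{theorem}[Sharpness]\label{th:sharp}
Let $0<\kappa<\kappa_*$. There exist $d$, a kernel $K\in\mathcal B^{1-d}_{\infty,\infty}(\bR^d;\bR^d)$, a path $Z\in C_T$ with $Z_0=0$ and $\Gamma\in\cC^\gamma_T\cC^2$, and data $(\xi,B)$ with the following properties. The variable $\xi$ is bounded and independent of $B$,
\[
 B\in L^p(\Omega;\cC^\eta_T)\ \text{ for all }p\ge1,\qquad \EE\exp\big([B]_\beta^\kappa\big)<\infty,
\]
and \eqref{eq:MKV} has two solutions with different laws.
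\end{theorem}

\subsection{Structure and Outline}
Section~\ref{sec:young} contains the deterministic estimates. Section~\ref{sec:wp} gives the contraction argument, and Section~\ref{sec:compact} a compactness statement that yields both existence and the mean field limit. Theorems~\ref{th:main} and \ref{th:mf} are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:sharp} contains the counterexamples, which are not used elsewhere.

\subsection{Notations}
We write $C_T$ and $\cC^\alpha_T$ for continuous and $\alpha$-H\"older paths on $[0,T]$, and $x_{s,t}=x_t-x_s$ for increments. The $\alpha$-H\"older seminorm is $[x]_\alpha$. We abbreviate
\[
 [x]:=[x]_\beta,\qquad \|x\|:=\|x\|_{\cC^\beta_T}=|x_0|+[x].
\]
The space $\cC^2$ may be read as $W^{2,\infty}$ or as $\mathcal B^2_{\infty,\infty}$. Random variables in Banach spaces are strongly measurable, so their laws live on separable subspaces. The $p$-Wasserstein distance over $E$ is $\cW_{p;E}$, and $\cL_N$ denotes the empirical measure of an $N$-tuple. A tilde marks a variable on an independent copy of the probability space, and $\tilde\EE$ is the expectation over that copy.

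We fix $\nu\in(\kappa_*,1)$, with $\nu<\kappa$ whenever \eqref{eq:E} is assumed, and set
\[
 \eps:=\gamma+\nu\beta-1\in(0,\gamma),\qquad c:=T+1 .
\]
In Sections~\ref{sec:young}--\ref{sec:proofs}, constants implied by $\lesssim$ depend only on $T,\Gamma,\gamma,\eta,\nu$.

\section{Averaged Fields and Weighted Estimates for Non-Linear Young Integrals}\label{sec:young}

The supremum norms of $\Gamma_{s,t}$ and $\nabla\Gamma_{s,t}$, and the $\nu$-H\"older seminorm of $\nabla\Gamma_{s,t}$, are all $\lesssim|t-s|^\gamma$. Hence, for $\vartheta\in[0,1]$ and $a,a',b,b'\in\bR^d$,
\begin{align}
 |\Gamma_{s,t}(a)-\Gamma_{s,t}(b)|&\lesssim|t-s|^\gamma|a-b|^\vartheta,\label{eq:two}\\
 |\Gamma_{s,t}(a)-\Gamma_{s,t}(a')-\Gamma_{s,t}(b)+\Gamma_{s,t}(b')|&\lesssim|t-s|^\gamma\big(|a-a'-b+b'|+|a-a'|\,|a-b|^\nu\big).\label{eq:four}
\end{align}
To see \eqref{eq:four}, put $h=a-a'$. Replacing $b'$ by $b-h$ costs the first term on the right. What remains is $\int_0^1\big(\nabla\Gamma_{s,t}(a-\tau h)-\nabla\Gamma_{s,t}(b-\tau h)\big)h\dd\tau$, which gives the second.

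We use the sewing lemma \cite[Lem.~4.2]{FH} in the following form. Suppose that $\Xi_{u,v}$ is continuous and that $\delta\Xi_{u,v,w}:=\Xi_{u,w}-\Xi_{u,v}-\Xi_{v,w}$ satisfies $|\delta\Xi_{u,v,w}|\le A|w-u|^{1+\eps}$ for all $u\le v\le w$ in an interval $[s,t]$. Then the Riemann sums of $\Xi$ over $[s,t]$ converge as the mesh tends to zero, and their limit differs from $\Xi_{s,t}$ by at most $C_\eps A|t-s|^{1+\eps}$.

\begin{lemma}\label{lem:integral}
For $x\in\cC^\beta_T$ the limit $I(x)_t:=\lim_{|\cD|\to0}\sum_{[u,v]\in\cD}\Gamma_{u,v}(x_u)$ over partitions of $[0,t]$ exists, and
\begin{equation}\label{eq:growth}
 |I(x)_{s,t}-\Gamma_{s,t}(x_s)|\lesssim[x]^\nu|t-s|^{1+\eps},\qquad [I(x)]_\gamma\lesssim1+[x]^\nu .
\end{equation}
Moreover, for $x,y\in\cC^\beta_T$,
\begin{equation}\label{eq:cont}
 \|I(x)-I(y)\|\lesssim\|x-y\|_\infty^{1-\nu}\big(1+[x]+[y]\big)^\nu .
\end{equation}
\end{lemma}

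\begin{proof}
For $\Xi_{u,v}=\Gamma_{u,v}(x_u)$ we have $\delta\Xi_{u,v,w}=\Gamma_{v,w}(x_u)-\Gamma_{v,w}(x_v)$. By \eqref{eq:two} this is $\lesssim[x]^\nu|w-u|^{1+\eps}$, and sewing gives \eqref{eq:growth}. Next take
\begin{equation}\label{eq:germ}
\begin{aligned}
 \Xi_{u,v}&=\Gamma_{u,v}(x_u)-\Gamma_{u,v}(y_u),\\
 \delta\Xi_{u,v,w}&=\Gamma_{v,w}(x_u)-\Gamma_{v,w}(y_u)-\Gamma_{v,w}(x_v)+\Gamma_{v,w}(y_v).
\end{aligned}
\end{equation}
By \eqref{eq:two}, $|\Xi_{u,v}|\lesssim|v-u|^\gamma\|x-y\|_\infty^{1-\nu}$. Also $|\delta\Xi_{u,v,w}|$ is bounded by multiples of both $|w-u|^\gamma\|x-y\|_\infty$ and $|w-u|^{\gamma+\beta}([x]+[y])$. Taking the geometric mean with weights $1-\nu$ and $\nu$, and sewing, gives \eqref{eq:cont}.
\end{proof}

For $\lambda\ge1$, let $|x|_\lambda$ be the least $A$ such that
\[
 |x_t|\le Ae^{\lambda t}\quad\text{and}\quad|x_{s,t}|\le Ae^{\lambda t}\big(\lambda(t-s)\big)^\beta\qquad\text{for all }0\le s\le t\le T .
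\]
Each $|\cdot|_\lambda$ is a norm equivalent to $\|\cdot\|$. Since $\lambda'/\lambda\le e^{\lambda'-\lambda}$ for $1\le\lambda\le\lambda'$,
\begin{equation}\label{eq:compare}
 |x|_{\lambda'}\le|x|_\lambda\le e^{c(\lambda'-\lambda)}|x|_{\lambda'} .
\end{equation}

\begin{lemma}[Weighted Estimate]\label{lem:key}
For all $x,y\in\cC^\beta_T$ and $\lambda\ge1$,
\[
 |I(x)-I(y)|_\lambda\lesssim\lambda^{-\eps}\Big(1+\frac{[x]^\nu}{\lambda}\Big)|x-y|_\lambda .
\]
\end{lemma}

\begin{proof}
Write $A=|x-y|_\lambda$, $J=I(x)-I(y)$ and $A'=\lambda^{-\eps}(1+[x]^\nu/\lambda)A$. Suppose first that $h:=t-s\le1/\lambda$, and let $\Xi$ be as in \eqref{eq:germ}. For $s\le u\le v\le w\le t$, estimate \eqref{eq:four} gives
\begin{align*}
 |\delta\Xi_{u,v,w}|&\lesssim Ae^{\lambda t}|w-u|^\gamma\Big(\big(\lambda|w-u|\big)^\beta+[x]^\nu|w-u|^{\nu\beta}\Big)\\
 &\le Ae^{\lambda t}\big(\lambda^{\nu\beta}+[x]^\nu\big)|w-u|^{1+\eps}.
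\end{align*}
Since $|\Xi_{s,t}|\lesssim Ae^{\lambda t}h^\gamma$, sewing on $[s,t]$ yields
\[
 |J_{s,t}|\lesssim Ae^{\lambda t}\Big(\lambda^{-\gamma}(\lambda h)^\gamma+\big(\lambda^{-\gamma}+\lambda^{-1-\eps}[x]^\nu\big)(\lambda h)^{1+\eps}\Big)\lesssim A'e^{\lambda t}(\lambda h)^\beta .
\]
If $t-s>1/\lambda$, cut $[s,t]$ at the points $t-k/\lambda$ to get $|J_{s,t}|\lesssim A'\sum_{k\ge0}e^{\lambda t-k}\lesssim A'e^{\lambda t}$. Thus in all cases
\[
 |J_{s,t}|\lesssim A'e^{\lambda t}\min\big\{1,(\lambda(t-s))^\beta\big\}.
\]
As $J_0=0$, this says that $|J|_\lambda\lesssim A'$.
\end{proof}

\section{Well-Posedness and Stability of the Abstract McKean--Vlasov Equation}\label{sec:wp}

For a probability measure $\mu$ on $\cC^\beta_T$ with a first moment, and for $Y\in L^1:=L^1(\Omega;\cC^\beta_T)$, set
\[
 \Phi_\mu(x):=\int I(x-y)\,\mu(\dd y),\qquad \Phi(Y):=\Phi_{\cL(Y)}(Y)=\tilde\EE\,I(Y-\tilde Y).
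\]
The Riemann sum in Definition~\ref{def:sol} equals $\tilde\EE\sum\Gamma_{u,v}(Y_u-\tilde Y_u)$. By \eqref{eq:growth} it is within a multiple of $|\cD|^\eps\,\tilde\EE[Y-\tilde Y]^\nu$ of $\Phi(Y)_t$. So, in terms of the \emph{input} $X:=\xi+B\in L^1$, equation \eqref{eq:MKV} reads
\begin{equation}\label{eq:abstract}
 Y=X+\Phi(Y).
\end{equation}
Integrating \eqref{eq:cont} against a coupling of $\mu$ and $\mu'$, and using H\"older's inequality, we obtain
\begin{equation}\label{eq:Phicont}
 \|\Phi_\mu(x)-\Phi_{\mu'}(x')\|\lesssim\big(\|x-x'\|_\infty+\cW_{1;C_T}(\mu,\mu')\big)^{1-\nu}\Big(1+[x]+[x']+\int[y]\,(\mu+\mu')(\dd y)\Big)^\nu .
\end{equation}
In particular, by H\"older's inequality again, $\Phi:L^1\to L^1$ is continuous. Since $\nu<1$, \eqref{eq:growth} provides a constant $C_0$ such that
\begin{equation}\label{eq:sublinear}
 [\Phi(Y)]\le C_0+\tfrac14[Y]+\tfrac14\EE[Y].
\end{equation}
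Here and below, $\EE[Y]$ is the expectation of the seminorm $[Y]$.

\begin{lemma}[Growth Bound]\label{lem:apriori}
Let $R_X:=2\big([X]+\EE[X]+C_0\big)$. If $[Y]\le R_X$, then $[X+\Phi(Y)]\le R_X$. Every solution of \eqref{eq:abstract} satisfies $[Y]\le R_X$.
\end{lemma}

\begin{proof}
If $[Y]\le R_X$, then \eqref{eq:sublinear} gives $[X+\Phi(Y)]\le\frac32[X]+\frac32\EE[X]+2C_0\le R_X$. A solution satisfies $\frac34[Y]\le[X]+C_0+\frac14\EE[Y]$. Taking expectations gives $\EE[Y]\le2\EE[X]+2C_0$, and substituting back gives $[Y]\le\frac43[X]+\frac23\EE[X]+2C_0\le R_X$.
\end{proof}

\begin{proposition}\label{prop:contraction}
Let $X\in L^1$, $R:=R_X$ and $\Theta:=\exp\big((c+1)R^\nu\big)$, and assume $\EE\Theta^2<\infty$. Then \eqref{eq:abstract} has a unique solution $Y$. If $Y'$ is any solution with another input $X'\in L^1$, then
\begin{equation}\label{eq:stab}
 \EE\|Y-Y'\|\le C\,\EE\big(\Theta\,\|X-X'\|\big),
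\end{equation}
where $C$ depends only on $T,\Gamma,\gamma,\eta,\nu$ and an upper bound for $\EE\Theta$.
\end{proposition}

\begin{proof}
Let $\Lambda\ge1$ be a constant, to be chosen. Define a random rate and a norm on random paths by
\[
 \lambda:=\Lambda+R^\nu,\qquad \tri{D}:=\EE\big(\Theta\,|D|_\lambda\big).
\]
Comparing $|\cdot|_\lambda$ with $|\cdot|_1$ by \eqref{eq:compare}, we see that
\begin{equation}\label{eq:sandwich}
 e^{-c\Lambda}\,\EE\|D\|\lesssim\tri{D}\lesssim\EE\big(\Theta\|D\|\big).
\end{equation}

\emph{Contraction.} Let $Y,Y'\in L^1$ with $[Y]\le R$, and put $D=Y-Y'$. We apply Lemma~\ref{lem:key} to $x=Y-\tilde Y$ and $y=Y'-\tilde Y'$. Here
\[
 1+\frac{[x]^\nu}{\lambda}\le2+\tilde R^\nu\le2e^{\tilde R^\nu},\qquad
 |\tilde D|_\lambda\le|\tilde D|_\Lambda\le e^{c\tilde R^\nu}|\tilde D|_{\tilde\lambda},
\]
the last two inequalities coming from \eqref{eq:compare}. Therefore
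\[
 |\Phi(Y)-\Phi(Y')|_\lambda\lesssim\Lambda^{-\eps}\,\tilde\EE\Big(e^{\tilde R^\nu}|D|_\lambda+\tilde\Theta\,|\tilde D|_{\tilde\lambda}\Big)\le\Lambda^{-\eps}\big((\EE\Theta)\,|D|_\lambda+\tri{D}\big).
\]
Multiplying by $\Theta$ and taking expectations gives $\tri{\Phi(Y)-\Phi(Y')}\lesssim\Lambda^{-\eps}(\EE\Theta)\tri{D}$. We fix $\Lambda$ so large that
\begin{equation}\label{eq:half}
 \tri{\Phi(Y)-\Phi(Y')}\le\tfrac12\tri{Y-Y'}\qquad\text{whenever }[Y]\le R .
\end{equation}

\emph{Existence.} Let $Y^0=X$ and $Y^{n+1}=X+\Phi(Y^n)$. By Lemma~\ref{lem:apriori}, $[Y^n]\le R$ for all $n$. Since $R\lesssim\Theta$, we have $\tri{Y^1-Y^0}\lesssim\EE(\Theta R)<\infty$. By \eqref{eq:half} and \eqref{eq:sandwich}, $Y^n$ converges in $L^1$. The limit is a solution because $\Phi$ is continuous.

\emph{Stability and uniqueness.} Let $Y,Y'$ be solutions with inputs $X,X'$, and assume that the right side of \eqref{eq:stab} is finite. Lemma~\ref{lem:apriori} gives $[Y]\le R$ and
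\[
 \|Y-Y'\|\le|X_0-X_0'|+R_X+R_{X'}\le2R+2\|X-X'\|+2\EE\|X-X'\| ,
\]
so $\tri{Y-Y'}<\infty$. Subtracting the two equations and using \eqref{eq:half}, we get $\tri{Y-Y'}\le2\tri{X-X'}$. Now \eqref{eq:sandwich} gives \eqref{eq:stab}. The case $X'=X$ is uniqueness.
\end{proof}

\section{Compactness of Solutions and the Abstract Mean Field Limit}\label{sec:compact}

The next statement needs no exponential moment. In its proof $\lambda$ is chosen separately for each $\omega$, and nothing depending on $\lambda$ is integrated.

\begin{proposition}\label{prop:compact}
Let $X^n\to X$ in $L^1$, and let $Y^n$ solve \eqref{eq:abstract} with input $X^n$. Then a subsequence of $(Y^n)$ converges in $L^1$ to a solution with input $X$.
\end{proposition}

\begin{proof}
Pass to a subsequence with $\sum_n\EE\|X^n-X\|<\infty$. Then $X^n\to X$ almost surely, and $Q:=\sup_n\|Y^n\|$ is integrable by Lemma~\ref{lem:apriori}. The laws $\mu^n=\cL(Y^n)$ are therefore tight on $C_T$, by the Arzel\`a--Ascoli theorem, and have uniformly integrable first moments. Along a further subsequence they converge in $\cW_{1;C_T}$.

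Fix $\omega$ such that $X^n\to X$, $Q<\infty$ and all the equations hold. By Lemma~\ref{lem:key},
\[
 |\Phi_{\mu^n}(Y^n)-\Phi_{\mu^n}(Y^m)|_\lambda\lesssim\lambda^{-\eps}\big(1+Q^\nu+\EE Q^\nu\big)|Y^n-Y^m|_\lambda .
\]
For a large $\lambda=\lambda(\omega)$, independent of $n$ and $m$, the left side is thus at most $\frac12|Y^n-Y^m|_\lambda$. Subtracting the equations for $Y^n$ and $Y^m$ gives
\[
 \tfrac12|Y^n-Y^m|_\lambda\le|X^n-X^m|_\lambda+|\Phi_{\mu^n}(Y^m)-\Phi_{\mu^m}(Y^m)|_\lambda .
\]
By \eqref{eq:Phicont} the right side tends to zero as $n,m\to\infty$. So $Y^n$ converges almost surely in $\cC^\beta_T$, and in $L^1$ by dominated convergence. The limit is a solution because $\Phi$ is continuous.
\end{proof}

\begin{remark}[Gluing]\label{rem:glue}
Whether $Y$ solves \eqref{eq:abstract} with input $X$ depends only on $\cL(X,Y)$. Suppose that $(X^n,Y^n)$, $n\ge0$, are inputs and solutions on arbitrary probability spaces, and that $\pi^n$ is a coupling of $\cL(X^0)$ and $\cL(X^n)$ for $n\ge1$. Then all these pairs can be realised on one space with $\cL(X^0,X^n)=\pi^n$. Indeed, sample $(X^0,Y^0)$, then each $X^n$ given $X^0$ according to $\pi^n$, and then $Y^n$ from its conditional law given $X^n$.
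\end{remark}

\section{Proofs of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i) The inputs $X^n=X\mathbf 1_{\{[X]\le n\}}$ converge to $X$ in $L^1$. Each has a solution by Proposition~\ref{prop:contraction}, since $R_{X^n}$ is bounded. Apply Proposition~\ref{prop:compact}.

(ii) We have $[X]=[B]$ and $\nu<\kappa$. Hence $\EE\Theta^2$ is bounded in terms of $\EE\exp([B]^\kappa)$, and Proposition~\ref{prop:contraction} applies.

(iii) The weight $\Theta$ associated with $X^1$ is a function of $B^1$. If $\xi^1-\xi^2$ is independent of $B^1$, then
\[
 \EE\big(\Theta\|X^1-X^2\|\big)\le(\EE\Theta)\,\EE|\xi^1-\xi^2|+(\EE\Theta^2)^{1/2}\big(\EE[B^1-B^2]^2\big)^{1/2},
\]
so \eqref{eq:coupled} follows from \eqref{eq:stab}. Now let $\xi^i$ be independent of $B^i$ for $i=1,2$. Take any coupling of $\xi^1,\xi^2$ and, independently, any coupling of $B^1,B^2$. Together they couple $X^1$ and $X^2$. Extend this coupling to the solutions by Remark~\ref{rem:glue}, apply \eqref{eq:coupled}, and take the infimum over both couplings to obtain \eqref{eq:wass}.
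\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mf}]
Fix $\omega$. The system \eqref{eq:particles} is equation \eqref{eq:abstract} on $\{1,\ldots,N\}$ with the uniform measure, with input $i\mapsto X^i=\xi^i+B^i$. This input is bounded, so Proposition~\ref{prop:contraction} gives a unique solution, which depends continuously on $(X^i)_{i=1}^N$. It is therefore measurable in $\omega$, and integrable by Lemma~\ref{lem:apriori}.

Now fix $\omega$ for which \eqref{eq:dataconv} holds. On $\{1,\ldots,N\}$ the input and the solution have laws $\cL_N(X^{(N)})$ and $\cL_N(Y^{(N)})$, and the former tends to $\cL(X)$ in $\cW_{1;\cC^\beta_T}$. By Remark~\ref{rem:glue} we can realise all these pairs on one space, together with $X$ and a solution $Y$ for $X$, so that the inputs converge to $X$ in $L^1$. By Proposition~\ref{prop:compact}, every subsequence of the solutions has a further subsequence converging in $L^1$ to a solution with input $X$. This is the first claim. Under \eqref{eq:E} every such limit equals $Y$, so the whole sequence converges.
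\end{proof}

\section{Necessity of the Assumptions}\label{sec:sharp}

\subsection{The Joint Law of the Data}

\begin{example}\label{ex:joint}
Let $d=1$ and $K=0$, and let $S$ be a fair random sign. Put $\xi^1=\xi^2=S$, $B^1_t=St$ and $B^2_t=-St$. Then $\xi^1-\xi^2=0$ is independent of $(B^1,B^2)$, as required in \cite[Thm.~1.2]{HM}, and the right side of \eqref{eq:wass} vanishes. Yet $Y^1_t=S(1+t)$ and $Y^2_t=S(1-t)$ have different laws.

Similarly, take particle data $\xi^i=(-1)^i$ and $B^i_t=(-1)^it$. Their two empirical marginals converge to the laws of $\xi=S$ and $B_t=S't$, where $S'$ is an independent fair sign. But $\cL_N(Y^{(N)})$ converges to the law of $t\mapsto S(1+t)$, which is not $\cL(\xi+B)$.
\end{example}

\subsection{The Moment Condition}
In the next construction a rare realisation of $B$ almost cancels $Z$, so that the particle carrying it feels the singularity of $K$ again. Rarer particles are more unstable and set the less rare ones in motion. This produces a cascade which starts from zero.

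We quote one result, \cite[Thm.~1.4]{CG}. If $z$ is a fractional Brownian motion in $\bR^m$ with Hurst parameter $H$, and $\rho<1/(2H)$, then almost surely there is a finite $C$ such that
\begin{equation}\label{eq:irregular}
 \Big|\int_s^te^{i\zeta\cdot z_r}\dd r\Big|\le C|t-s|^{1/2}(1+|\zeta|)^{-\rho}\qquad\text{for all }\zeta\in\bR^m,\ 0\le s\le t\le T .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Since $\kappa\beta<1-\gamma$, we can choose an integer $m\ge2$ and a number $\alpha'$ with
\[
 \kappa\beta<\alpha'<\alpha:=(m-1)\theta,\qquad\text{where }\theta:=\frac{1-\gamma}{m+5}.
\]
Let $d=m+1$, write points as $(x_1,y)\in\bR\times\bR^m$, and let $e_1=(1,0)$. Constants below may depend on all fixed objects, but not on the indices $n,k$ or on time.

\emph{Step 1: the kernel and the path.} Take $H=\frac{1-\gamma}{m+4}>\theta$ and $\rho=\frac{m+3}{2(1-\gamma)}<\frac1{2H}$. Fix a $\theta$-H\"older sample path $z$ with $z_0=0$ that satisfies \eqref{eq:irregular}. Interpolating with the trivial bound $|t-s|$, we see that the left side of \eqref{eq:irregular} is $\lesssim|t-s|^\gamma(1+|\zeta|)^{-m-3}$. Set
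\[
 \ell:=\|z\|_\infty>0,\qquad g(y):=|y|^{1-m}\mathbf 1_{\{|y|\le4\ell\}},\qquad G_t(y):=\int_0^tg(y+z_r)\dd r .
\]
As $g\in L^1(\bR^m)$, the Fourier transform of $G_{s,t}$ is also $\lesssim|t-s|^\gamma(1+|\zeta|)^{-m-3}$. So $G$ has a version in $\cC^\gamma_TC^2_b$. This version satisfies $G_{s,t}\ge0$ for $s\le t$, and $G_{s,t}(y)=0$ for $|y|>5\ell$.

Choose $h\in\bR^m$ with $|h|=8\ell$ and define
\[
 K(x_1,y):=\tanh(x_1)\big(g(y-h)+g(y+h)\big)e_1,\qquad Z:=(0,z).
\]
The kernel is bounded in $x_1$ and integrable in $y$. Its $j$-th Littlewood--Paley block is therefore bounded by a multiple of $2^{jm}$, that is, $K\in\mathcal B^{-m}_{\infty,\infty}$. Its averaged field is
\[
 \Gamma_t(x_1,y)=\tanh(x_1)\big(G_t(y-h)+G_t(y+h)\big)e_1,
\]
which belongs to $\cC^\gamma_T\cC^2$.

\emph{Step 2: the data.} Extend $z$ by zero to negative times, and let $\phi$ be a smooth probability density supported in $(0,1)$. Put $z^0=0$ and $z^n_t=\int\phi(s)z_{t-2^{-n}s}\dd s$ for $n\ge1$. Then $z^n_0=0$ and
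\[
 \|z^n\|_\infty\le\ell,\qquad\|z-z^n\|_\infty\lesssim2^{-\theta n},\qquad[z^n]\lesssim2^{\beta n},\qquad\|z^n\|_{\cC^\eta_T}\lesssim2^{\lceil\eta\rceil n}.
\]
Let $M$ be a random index with $\PP(M=n)=p_n$ proportional to $\exp(-2^{\alpha'n})$, $n\ge0$, and let $S$ be an independent fair sign. Define
\[
 \xi:=(0,Sh/2),\qquad B:=(0,-z^M).
\]
Since $\alpha'>\kappa\beta$, these data have all the stated properties.

\emph{Step 3: reduction to a monotone system.} Let $b=z^k-z^n$, so that $\|b\|_\infty\le2\ell$, and let $a^{n,k}$ be the integral of Lemma~\ref{lem:integral} for the field $G$ and the path $b$. It is non-decreasing, and $[a^{n,k}]_\gamma\lesssim2^n+2^k$ by \eqref{eq:growth}.

Suppose that $\|z+b\|_\infty<\delta\le4\ell$. If $[u,v]$ is short enough, then $G_{u,v}(y)\ge\delta^{1-m}(v-u)$ for almost every $y$ near $b_u$, and so for $y=b_u$ by continuity. Hence $\dd a^{n,k}_t\ge\delta^{1-m}\dd t$. We may always take $\delta=4\ell$, and for $k=0$ we may take $\delta\lesssim2^{-\theta n}$. Thus
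\begin{equation}\label{eq:lower}
 \dd a^{n,k}_t\gtrsim\dd t,\qquad\dd a^{n,0}_t\gtrsim2^{\alpha n}\dd t .
\end{equation}

We look for solutions of the form $Y=\xi+B+SU^Me_1$, where $U=(U^n)_{n\ge0}$ is a family of non-negative deterministic paths. Suppose $M=n$ and $\tilde M=k$. If $\tilde S=S$, the $y$-component of $Y-\tilde Y$ is $b$, and $I(Y-\tilde Y)=0$ because $|b\pm h|>5\ell$. If $\tilde S=-S$, then $Y-\tilde Y=\big(S(U^n+U^k),\,b+Sh\big)$ and
\[
 \Gamma_{u,v}(Y_u-\tilde Y_u)=S\tanh(U^n_u+U^k_u)\,G_{u,v}(b_u)\,e_1 .
\]
By \eqref{eq:growth} we may replace $G_{u,v}(b_u)$ by $a^{n,k}_{u,v}$ in the Riemann sums, which then converge to a Stieltjes integral. So \eqref{eq:abstract} becomes $U=\Psi(U)$, where
\[
 \Psi(U)^n_t:=\frac12\sum_{k\ge0}p_k\int_0^t\tanh(U^n_r+U^k_r)\dd a^{n,k}_r .
\]
For any non-negative Borel family $U$ we have $[\Psi(U)^n]_\gamma\lesssim2^n$. Every non-negative fixed point of $\Psi$ therefore gives a solution $Y\in L^1(\Omega;\cC^\beta_T)$. One fixed point is $U=0$.

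\emph{Step 4: a second fixed point.} We have $\tanh v\ge v/2$ on $[0,1]$. Keeping only the terms $k=0$ and $k=n+1$ and using \eqref{eq:lower}, we find $c_1>0$ such that every family $V$ with values in $[0,1]$ satisfies
\begin{equation}\label{eq:Psilower}
 \Psi(V)^n_t\ge\int_0^t\big(\lambda_nV^n_r+q_nV^{n+1}_r\big)\dd r,\qquad\lambda_n:=c_12^{\alpha n},\quad q_n:=c_1p_{n+1}.
\end{equation}
The times $\tau_n:=\lambda_n^{-1}\log(1+\lambda_n/q_n)\lesssim2^{(\alpha'-\alpha)n}$ are summable. Let $t_n:=\sum_{j\ge n}\tau_j$, which decreases to zero, and define
\[
 V^n_t:=\min\Big\{1,\ \frac{q_n}{\lambda_n}\Big(e^{\lambda_n(t-t_{n+1})^+}-1\Big)\Big\}.
\]
Then $V^n=0$ before $t_{n+1}$ and $V^n=1$ after $t_n$. Between these times $V^{n+1}=1$, so $\dot V^n=\lambda_nV^n+q_nV^{n+1}$. By \eqref{eq:Psilower}, $V\le\Psi(V)$.

The map $\Psi$ preserves order, so the iterates $\Psi^j(V)$ increase with $j$. Each component is bounded, and by monotone convergence the limit $U\ge V$ is a fixed point. For all large $n$ we have $t_n<T$, and hence $U^n_T\ge1$. The first coordinate of the corresponding solution is non-zero with positive probability, while that of the solution $\xi+B$ vanishes identically. The two solutions therefore have different laws.
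\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} I.~Bailleul, R.~Catellier and F.~Delarue, \emph{Solving mean field rough differential equations}, Electron. J. Probab. 25 (2020); arXiv:1802.05882.

\bibitem{BG} I.~Bailleul and M.~Gubinelli, \emph{Unbounded rough drivers}, Ann. Fac. Sci. Toulouse Math. 26 (2017); arXiv:1501.02074.

\bibitem{Bie} A.~Bielecki, \emph{Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. Cl. III 4 (1956), 261--264.

\bibitem{CL} T.~Cass and T.~Lyons, \emph{Evolving communities with individual preferences}, Proc. Lond. Math. Soc. 110 (2015), 83--107.

\bibitem{CG} R.~Catellier and M.~Gubinelli, \emph{Averaging along irregular curves and regularisation of ODEs}, Stochastic Process. Appl. 126 (2016), 2323--2366; arXiv:1205.1735.

\bibitem{CDFM} M.~Coghi, J.-D.~Deuschel, P.~K.~Friz and M.~Maurelli, \emph{Pathwise McKean--Vlasov theory with additive noise}, Ann. Appl. Probab. 30 (2020), 2355--2392.

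\bibitem{FH} P.~K.~Friz and M.~Hairer, \emph{A Course on Rough Paths}, Springer, 2014.

\bibitem{Gal} L.~Galeati, \emph{Nonlinear Young differential equations: a review}, J. Dynam. Differential Equations 35 (2023); arXiv:2009.12884.

\bibitem{GHM} L.~Galeati, F.~A.~Harang and A.~Mayorcas, \emph{Distribution dependent SDEs driven by additive continuous noise}, Electron. J. Probab. 27 (2022), no.~37, 1--38.

\bibitem{GLM} L.~Galeati, K.~L\^e and A.~Mayorcas, \emph{Quantitative propagation of chaos for singular interacting particle systems driven by fractional Brownian motion}, arXiv:2403.05454.

\bibitem{HM} F.~A.~Harang and A.~Mayorcas, \emph{Pathwise regularisation of singular interacting particle systems and their mean field limits}, Stochastic Process. Appl. 159 (2023), 499--540; arXiv:2010.15517.

\bibitem{HP} F.~A.~Harang and N.~Perkowski, \emph{$C^\infty$ regularization of ODEs perturbed by noise}, Stoch. Dyn. 21 (2021); arXiv:2003.05816.

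\bibitem{Sch} M.~Scheutzow, \emph{Uniqueness and non-uniqueness of solutions of Vlasov--McKean equations}, J. Austral. Math. Soc. Ser. A 43 (1987), 246--256.

\bibitem{Szn} A.-S.~Sznitman, \emph{Topics in propagation of chaos}, \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\bibitem{Tan} H.~Tanaka, \emph{Limit theorems for certain diffusion processes with interaction}, Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984, 469--488.

\end{thebibliography}

\end{document}
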